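\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Om}{\Omega}
\newcommand{\ths}{\theta^{\rho\sigma}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}

\noindent{\Large\bf Four dimensional noncommutative Einstein gravity}

\vspace{0.3cm}
\noindent{\Large\bf in closed form to all orders}

\vspace{1cm}
\hrule
\vfill
\begin{center}
{\bf Abstract}
\end{center}
{\small We give a closed, non-recursive expression for the action of the constrained $U_\star(2,2)$ model of noncommutative gravity, to all orders in $\theta$ and in the gravitational field. It is a sum of polygonal Wilson loops of the Levi-Civita connection with explicit coefficients, and each term is a function of the metric. The derivation rests on a closed formula for a non-abelian Seiberg-Witten map, obtained by deforming a projector built from the parallel transporter. The deformed torsion constraint is solved covariantly to all orders. For vanishing cosmological constant we show, exactly in $\theta$, that the graviton propagator is not corrected and that the three-graviton amplitude is the Einstein one times $\cos(\frac12p_1\theta p_2)$. On shell, the leading cubic correction is a parity-even operator made of three Weyl tensors.}
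\vfill
\end{titlepage}

Gauge formulations of four dimensional gravity \cite{MM} can be carried over to Moyal space at the price of a larger gauge group and of extra fields, which are then eliminated with the Seiberg-Witten map \cite{SW,Cham}. Cardella and Zanon \cite{CZ} obtained in this way a deformation of Einstein gravity from a $U_\star(2,2)$ theory with constraints. They solved the constraints to first order in $\theta$, and left open the form of the action in terms of the metric and the fate of the graviton propagator. It was later found that first order corrections vanish in models of this type \cite{first}, and that the unconstrained vierbein action is even in $\theta$ \cite{AC}. The second order terms were computed in Lorentz invariant form in \cite{ACD,DRS}. For the higher orders the best result we know of is the recursion relation for the action in \cite{ACD}, which does not include the deformed torsion constraint.

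The obstacle is the non-abelian Seiberg-Witten map. Closed expressions are available for the inverse abelian map \cite{abelian}. In the non-abelian case there are recursions in $\theta$ \cite{UY,Dob} and in the gauge field \cite{KS}, and an all-order construction based on Kontsevich's formality theorem and auxiliary noncommutative dimensions \cite{JSW}.

In this paper we obtain the action of \cite{CZ} to all orders without any recursion. We use two known tools: the representation of a connection by a projector \cite{NR}, and Fedosov's formula for deforming a projector \cite{Fed}, which was applied to the quantization of vector bundles in \cite{BW}. An arbitrary projector would bring in data that are not local functions of the connection. The new step is to build it from the parallel transporter along straight lines. This gives the Seiberg-Witten map (\ref{map}), which is local at every order and agrees at first order with the one used in \cite{CZ}. We prove that it respects the algebraic constraints of the model, and we solve the torsion constraint in (\ref{K}). Our main result is the action (\ref{main}), which (\ref{metric}) expresses through the metric. At the end we extract from it the exact propagator and three-graviton amplitude.

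\vspace{0.8cm}
We first put the model of \cite{CZ} in an index free form. All fields are formal power series in the constant parameter $\theta^{\mu\nu}$, and a superscript $(n)$ denotes the term of order $\theta^n$. The product $f\star g=f\exp(\frac i2\overleftarrow\p_\mu\theta^{\mu\nu}\overrightarrow\p_\nu)g$ includes the matrix and exterior products. Integrals are taken modulo total derivatives. We use $\eta=(+---)$, $\gamma_5=i\gamma_0\gamma_1\gamma_2\gamma_3$, $\Pi_\pm=\frac12(1\pm\gamma_5)$ and $\tr(i\gamma_5\gamma_a\gamma_b\gamma_c\gamma_d)=4\epsilon_{abcd}$. A matrix is called even if it commutes with $\gamma_5$ and odd if it anticommutes with it.

We need two conjugations,
\begin{equation}
M^\ddagger=\gamma_0M^\dagger\gamma_0\,,\qquad M^\sharp(\theta)=M(-\theta)^\tau\,,
\end{equation}
where $\tau$ is the linear operation that reverses products of gamma matrices. The second is the charge conjugation of \cite{AC}. Both reverse the order of $\star$-products, with the usual sign for forms. Both fix $\gamma_a$ and change the sign of $\gamma_{ab}$, while $\gamma_5^\ddagger=-\gamma_5$ and $\gamma_5^\sharp=\gamma_5$.

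Up to a rescaling of the vierbein, the $U_\star(2,2)$ connection is
\begin{equation}
\tilde A=\tilde\Om+iV\Pi_++i\beta V\Pi_-\,,
\end{equation}
with $\tilde\Om$ even, $\tilde\Om^\ddagger=-\tilde\Om$, and $V$ odd. We set $\tilde R=d\tilde\Om+\tilde\Om\star\tilde\Om$ and $\tilde T=dV+\tilde\Om\star V+V\star\tilde\Om$. The constraints of \cite{CZ} read
\begin{equation}
V^\ddagger=V^\sharp=V\,,\qquad \tilde T\,\Pi_+=0\,.
\label{constraints}
\end{equation}
The first says that $V^{(n)}$ is a real combination of the $\gamma_a$ for even $n$ and of the $\gamma_a\gamma_5$ for odd $n$. This is the condition $e^{a-(n)}=(-)^n\beta e^{a+(n)}$ of \cite{CZ}, and the second is their $\tilde F^{a+}=0$. In the same way the residual gauge algebra $SO_\star(1,3)$ consists of the even $\lambda$ with $\lambda^\ddagger=\lambda^\sharp=-\lambda$.

The field strength is $\tilde F=\tilde R-\beta V\star V+i\tilde T\Pi_++i\beta\tilde T\Pi_-$. In the action $\int\tr i\gamma_5\tilde F\star\tilde F$ the term in $\tilde R\star\tilde R$ is a total derivative, and the term in $\tilde T\star\tilde T$ vanishes by cyclicity. What remains is $-2\beta I$, with
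\begin{equation}
I=\int\tr i\gamma_5\Big(\tilde R\star V\star V-\frac\beta2\,V\star V\star V\star V\Big)\,.
\label{action}
\end{equation}
We work with $I$, which is meaningful also for $\beta=0$. At $\theta=0$ one has $V=e=e^a\gamma_a$, and $\tilde\Om=\Om=\frac14\omega^{ab}\gamma_{ab}$ is the Levi-Civita spin connection. Then
\begin{equation}
I^{(0)}=\int\epsilon_{abcd}\big(R^{ab}-2\beta e^ae^b\big)e^ce^d
\end{equation}
is the Einstein-Hilbert action $2\int\sqrt{-g}\,R$ plus a cosmological term.

\vspace{0.8cm}
Next we describe the commutative connection by a projector. Let $W(x,y)={\cal P}\exp(-\int_y^x\Om)$ be the parallel transporter from $y$ to $x$ along the straight segment in the Moyal coordinates. With $\xi=x-y$ and $X=\frac12(x+y)$,
\begin{equation}
W(x,y)=1-\xi^\mu\Om_\mu(X)+\tfrac12\big(\xi^\mu\Om_\mu(X)\big)^2+O(\xi^3)\,.
\label{Wexp}
\end{equation}
Under a gauge transformation $W(x,y)\to g(x)W(x,y)g(y)^{-1}$.

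Suppose for a moment that the kernel factorizes as
\begin{equation}
W(x,y)=v(x)u(y)\,,
\label{fact}
\end{equation}
where $v$ is a row and $u$ a column of finitely many even $4\times4$ blocks. Then $vu=1$ and $v\,du=\Om$. To a form $\Phi$ in the adjoint representation we associate the large matrix
\begin{equation}
[\Phi]=u\Phi v\,,\qquad P=[1]=uv\,,\qquad P^2=P\,.
\end{equation}
A gauge transformation sends $v\to gv$, $u\to ug^{-1}$, $\Phi\to g\Phi g^{-1}$, so that $[\Phi]$ and $P$ are invariant. The trace over large matrices is denoted by $\mathrm{Tr}$. On them $\gamma_5$ acts block diagonally, and it commutes with $u$ and $v$.

In general $W$ does not factorize, but \emph{we may compute as if it did}. Consider a $4\times4$ matrix, or the trace of a large matrix, formed from $u$, $v$ and the fields by derivatives, ordinary products and $\star$-products. Every large index is summed within a combination
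\begin{equation}
\p^Av\,\p^Bu=\p_x^A\p_y^BW(x,y)\big|_{y=x}\,,
\label{rule}
\end{equation}
with $A,B$ multi-indices. We use (\ref{rule}) to define the expression for any $W$. The result is, at each order in $\theta$, a polynomial in the fields and their derivatives. For example, with $E=\exp\big(\frac i2\sum_{r<s}\theta^{\mu\nu}\p^{x_r}_\mu\p^{x_s}_\nu\big)$,
\begin{align}
v\star[\Phi_1]\star\dots\star[\Phi_k]\star u&=E\;W(x_0,x_1)\Phi_1(x_1)W(x_1,x_2)\cdots\Phi_k(x_k)W(x_k,x_{k+1})\,,
\label{chain}\\
\Tr\gamma_5[\Phi_1]\star\dots\star[\Phi_k]&=E\;\tr\gamma_5\Phi_1(x_1)W(x_1,x_2)\cdots\Phi_k(x_k)W(x_k,x_1)\,,
\label{loop}
\end{align}
where all $x_r$ are set equal to $x$ after differentiation. A derivative of the factor $[\Phi_r]$ becomes a derivative with respect to $x_r$.

We claim that an identity among such expressions holds for $W$ if it holds locally for all factorized kernels with $vu=1$. Indeed, at a fixed order in $\theta$ and at a fixed point $z$, the identity involves the derivatives of $W$ at $(z,z)$ only up to some order $m$. Let
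\begin{equation}
w(x,y)=\sum_{|B|\le m}\frac1{B!}\,\p_y^BW(x,z)\,(y-z)^B\,.
\end{equation}
Since $W(x,x)=1$ we have $w(x,x)=1+O(|x-z|^{m+1})$. Hence near $z$ the kernel $w(x,x)^{-1}w(x,y)$ has the form (\ref{fact}), equals $1$ on the diagonal, and has the same derivatives as $W$ at $(z,z)$ up to order $m$. This proves the claim. It applies also to the infinite series below, because their $k$-th term is $O(\theta^k)$ for every such kernel.

\vspace{0.8cm}
We can now write down the Seiberg-Witten map. The matrix $P$ is not a projector for the $\star$-product, but $Z=P-P\star P$ is $O(\theta)$. With $c_k=\binom{2k}{k}$, so that $\sum c_kt^k=(1-4t)^{-1/2}$, we define
\begin{equation}
Q=\frac12+\Big(P-\frac12\Big)\star\sum_{k\ge0}c_k\,Z^{\star k}\,,\qquad
S=Q\star\sum_{k\ge0}\frac{c_k}{4^k}\,(1-P)^{\star k}\,.
\label{QS}
\end{equation}
The first formula is Fedosov's \cite{Fed,BW}. From $(2P-1)^{\star2}=1-4Z$ we get $(2Q-1)^{\star2}=1$, that is $Q\star Q=Q$. Moreover $Q=P+O(\theta)$, and $Q$ commutes with $P$ under $\star$. Thus $Q\star(1-P)^{\star k}=O(\theta^k)$, and $S$ is well defined, with $S=Q\star S=S\star Q=P+O(\theta)$. Through order $\theta^n$ both sums can be cut at $k=n$, so that $Q$ and $S$ are explicit polynomials in $P$. For instance $Q=10P^{\star3}-15P^{\star4}+6P^{\star5}+O(\theta^3)$.

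We orthonormalize $u$ and $v$ in the range of $Q$:
\begin{gather}
N=v\star Q\star u=1+O(\theta)\,,\qquad N^{-1/2}=\sum_{k\ge0}\frac{c_k}{4^k}\,(1-N)^{\star k}\,,\nonumber\\
\hat u=Q\star u\star N^{-1/2}\,,\qquad \hat v=N^{-1/2}\star v\star Q\,.
\end{gather}
Then
\begin{equation}
\hat v\star\hat u=1\,,\qquad \hat u\star\hat v=Q\,.
\label{ortho}
\end{equation}
The first relation is immediate. It implies that $Q-\hat u\star\hat v$ is a $\star$-projector. This projector is $O(\theta)$, and being equal to all its powers it vanishes.

Our claim is that, with $\bar\Phi=S\star[\Phi]\star S$,
\begin{equation}
\boxed{\;\hat\Om=\hat v\star d\hat u\,,\qquad \hat\Phi=\hat v\star\bar\Phi\star\hat u\,,\qquad \hat g=\hat v'\star\hat u\;}
\label{map}
\end{equation}
\emph{is a Seiberg-Witten map for finite gauge transformations.} Here a prime denotes a quantity computed from the transformed fields. At $\theta=0$ the three expressions reduce to $\Om$, $\Phi$ and $g$. Since $P$ is gauge invariant, so are $Q$, $S$ and $\bar\Phi$. Therefore (\ref{ortho}) holds for $\hat u',\hat v'$ with the same $Q$, and
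\begin{equation}
\hat g^{-1}=\hat v\star\hat u'\,,\qquad \hat v'=\hat g\star\hat v\,,\qquad \hat u'=\hat u\star\hat g^{-1}\,.
\end{equation}
Inserting these relations in (\ref{map}) we find
\begin{equation}
\hat\Om'=\hat g\star\hat\Om\star\hat g^{-1}+\hat g\star d\hat g^{-1}\,,\qquad
\hat\Phi'=\hat g\star\hat\Phi\star\hat g^{-1}\,.
\end{equation}
The composition law for two transformations follows from $\hat v''\star\hat u'\star\hat v'\star\hat u=\hat v''\star\hat u$. This completes the proof. No property of the Lorentz group was used, so (\ref{map}) holds for any matrix gauge group in any dimension.

The derivatives of (\ref{ortho}) give $d\hat v\star\hat u=-\hat\Om$, $\hat v\star dQ=d\hat v\star(1-Q)$ and $dQ\star\hat u=(1-Q)\star d\hat u$. The curvature and the covariant derivative of $\hat\Om$ are then
\begin{equation}
\hat R=d\hat v\star(1-Q)\star d\hat u=\hat v\star dQ\star dQ\star\hat u\,,\qquad
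\hat D\hat\Phi=\hat v\star d\bar\Phi\star\hat u\,.
\label{curv}
\end{equation}

For the Lorentz group we must also check the algebraic constraints. From $\Om^\ddagger=\Om^\sharp=-\Om$ we have $W(x,y)^\ddagger=W(x,y)^\sharp=W(y,x)$. By (\ref{rule}) each conjugation therefore acts by reversing the order of the factors, exchanging $u$ with $v$ and conjugating the inserted fields. This leaves $P$, $Q$, $S$ and $N$ unchanged and exchanges $\hat u$ with $\hat v$. Hence
\begin{equation}
\hat\Om^\ddagger=\hat\Om^\sharp=-\hat\Om\,,\qquad \hat e^\ddagger=\hat e^\sharp=\hat e\,,\qquad \hat g^\ddagger=\hat g^\sharp=\hat g^{-1}\,.
\label{conj}
\end{equation}
Since $W$ is even, $\hat\Om$ and $\hat g$ are even and $\hat e$ is odd. Thus $V=\hat e$ satisfies the first constraint in (\ref{constraints}) to all orders, and the induced gauge parameters lie in $SO_\star(1,3)$.

Let us compare (\ref{map}) with the usual map at first order. We write $\p_\rho u=u\Om_\rho+n_\rho$ and $\p_\rho v=-\Om_\rho v+m_\rho$. Then $vn_\rho=m_\rho u=0$, and (\ref{Wexp}) gives $m_\rho n_\sigma=\frac12R_{\rho\sigma}$. Also $\p_\rho[\Phi]=[D_\rho\Phi]+n_\rho\Phi v+u\Phi m_\rho$. Using $Q^{(1)}=(2P-1)Z^{(1)}$ one finds
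\begin{gather}
N^{(1)}=f\equiv\tfrac i2\ths\p_\rho\Om_\sigma\,,\qquad (S-Q)^{(1)}=-\tfrac i8\ths[R_{\rho\sigma}]\,,\nonumber\\
\hat u^{(1)}=\tfrac i2\ths n_\rho\Om_\sigma-\tfrac12uf\,,\qquad
\hat v^{(1)}=-\tfrac i2\ths\Om_\rho m_\sigma-\tfrac12fv\,,
\end{gather}
and therefore
\begin{align}
\hat\Om^{(1)}_\mu&=\tfrac i2\ths\Big(\p_\sigma\big(\tfrac12R_{\rho\mu}-\Om_\rho\Om_\mu\big)-\tfrac12\{\Om_\rho,R_{\sigma\mu}\}\Big)-\tfrac12\p_\mu f-\tfrac12\{\Om_\mu,f\}\,,\nonumber\\
\hat\Phi^{(1)}&=\tfrac i2\ths\Big(\tfrac14\{R_{\rho\sigma},\Phi\}-\{\Om_\rho,D_\sigma\Phi\}-\Om_\rho\Phi\Om_\sigma\Big)-\tfrac12\{f,\Phi\}\,.
\end{align}
With $f=\frac i2\ths(\frac12R_{\rho\sigma}-\Om_\rho\Om_\sigma)$ and the Bianchi identity $\ths(2D_\sigma R_{\rho\mu}-D_\mu R_{\rho\sigma})=0$, these reduce to the standard expressions
\begin{equation}
\hat\Om^{(1)}_\mu=-\tfrac i4\ths\{\Om_\rho,\p_\sigma\Om_\mu+R_{\sigma\mu}\}\,,\qquad
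\hat\Phi^{(1)}=-\tfrac i4\ths\{\Om_\rho,(\p_\sigma+D_\sigma)\Phi\}\,.
\label{firstorder}
\end{equation}
The Seiberg-Witten map is not unique \cite{AK}. Beyond first order we do not claim that (\ref{map}) coincides with the solution of the differential equation of \cite{SW}.

\vspace{0.8cm}
We come to the torsion constraint. In \cite{CZ} the components of $\tilde\Om$ along $i1$ and $\gamma_5$ are taken from the Seiberg-Witten map, and those along $\gamma_{ab}$ are fixed by the constraint. Beyond first order this rule has to be amended. It makes $\tilde\Om-\hat\Om$ a combination of the $\gamma_{ab}$, a property that is destroyed at order $\theta^2$ by the $\star$-commutator with a gauge parameter. The covariant version of the rule is
\begin{equation}
V=\hat e\,,\qquad \tilde\Om=\hat\Om+\hat K\,,\qquad K=\tfrac14K^{ab}\gamma_{ab}\,,
\label{ansatz}
\end{equation}
where the real one-form $K^{ab}=O(\theta)$ is a tensor under the ordinary Lorentz group. At first order (\ref{ansatz}) is the prescription of \cite{CZ}.

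We show that \emph{the constraint has exactly one solution of the form} (\ref{ansatz}). By (\ref{ortho}) and (\ref{curv}),
\begin{equation}
\hat u\star\tilde T\star\hat v=Q\star d\bar e\star Q+\bar K\star\bar e+\bar e\star\bar K\,.
\end{equation}
The linear map $\tilde T\mapsto B=v(\hat u\star\tilde T\star\hat v)u$ is the identity up to $O(\theta)$, hence injective, and it commutes with multiplication by $\Pi_+$. So $\tilde T\Pi_+=0$ is equivalent to $B\Pi_+=0$. Now $B$ is odd and $B^\ddagger=B$, so that $B\Pi_+=B^a\gamma_a\Pi_+$ with real $B^a=\frac12\tr(B\Pi_+\gamma^a)$. The constraint thus amounts to the real linear equations $t+LK=0$, where
\begin{align}
t^a&=\tfrac12\tr\big(v\,(Q\star d\bar e\star Q)\,u\,\Pi_+\gamma^a\big)\,,\nonumber\\
(LK)^a&=\tfrac12\tr\big(v\,(\bar K\star\bar e+\bar e\star\bar K)\,u\,\Pi_+\gamma^a\big)\,.
\label{tL}
\end{align}
Both are Lorentz covariant. At $\theta=0$, $t^a$ is the torsion of $\Om$ and vanishes, while $L$ reduces to $(L_0K)^a=K^a{}_be^b$. This algebraic operator is invertible: for $t^a=\frac12t^a{}_{bc}e^be^c$,
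\begin{equation}
(L_0^{-1}t)_{ab}=\tfrac12(t_{cab}-t_{abc}-t_{bca})\,e^c\,.
\end{equation}
Since $L-L_0=O(\theta)$, the unique solution is the geometric series
\begin{equation}
K=-\sum_{m\ge0}\big(1-L_0^{-1}L\big)^mL_0^{-1}t\,.
\label{K}
\end{equation}

It remains to insert (\ref{ansatz}) in the action. From (\ref{curv}),
\begin{equation}
\tilde R=\hat v\star\big(dQ\star dQ+d\bar K+\bar K\star\bar K\big)\star\hat u\,.
\end{equation}
In (\ref{action}) adjacent factors $\hat u\star\hat v$ combine into $Q$, which is absorbed by $\bar e$. The two outer factors are brought together by cyclicity. This costs the divergence of an expression of the type (\ref{rule}), which is a local total derivative. We arrive at
\begin{equation}
\boxed{\;I=\int\Tr i\gamma_5\Big(\big(dQ\star dQ+d\bar K+\bar K\star\bar K\big)\star\bar e\star\bar e-\frac\beta2\,\bar e\star\bar e\star\bar e\star\bar e\Big)\;}
\label{main}
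\end{equation}
with $\bar e=S\star[e]\star S$, $\bar K=S\star[K]\star S$, and $Q$, $S$, $K$ given by (\ref{QS}) and (\ref{K}). \emph{This is the action of the constrained model to all orders in $\theta$.} It is real, because $\tilde\Om^\ddagger=-\tilde\Om$ and $V^\ddagger=V$. At any given order it is a finite sum of the loops (\ref{loop}), each of which is Lorentz invariant before integration. The same formula with $K=0$ and an independent $\Om$ is a closed form for the unconstrained vierbein action of \cite{AC,ACD}, with the map (\ref{map}).

To write (\ref{main}) in terms of the metric, let $U(x,y)={\cal P}\exp(-\int_y^x\Gamma)$ be the transporter of vectors along the straight segment, with $\Gamma$ the Christoffel connection. Let $\gamma_\mu=e^a_\mu\gamma_a$. We insert $1=W(x_r,x)W(x,x_r)$ on both sides of each vertex of (\ref{loop}), keeping the base point $x$ fixed during the differentiations. Since $\Om$ is the spin lift of $\Gamma$, vertices and links become
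\begin{align}
W(x,x_r)\,e_\nu(x_r)\,W(x_r,x)&=\gamma_\rho(x)\,U^\rho{}_\nu(x,x_r)\,,\nonumber\\
W(x,x_r)W(x_r,x_s)W(x_s,x)&=\exp\Big(\tfrac14\Big(\log\big(U(x,x_r)U(x_r,x_s)U(x_s,x)\big)\Big)^{\rho\sigma}\gamma_{\rho\sigma}(x)\Big)\,.
\label{metric}
\end{align}
The index $\sigma$ is raised with $g(x)$. The two Lorentz indices of $K$ are transported in the same way, and the same substitutions apply in (\ref{tL}). All traces are now fixed by $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$ and $\tr(i\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma)=4\sqrt{-g}\,\epsilon_{\mu\nu\rho\sigma}$, where $\epsilon$ is the permutation symbol. The vierbein has disappeared.

The lowest orders can be compared with earlier work. Let $I_0$ be the action at $K=0$, and $\hat T=\hat D\hat e$. An integration by parts gives
\begin{equation}
I=I_0+\int\tr i\gamma_5\Big(\hat K\star(\hat T\star\hat e-\hat e\star\hat T)+\hat K\star\hat K\star\hat e\star\hat e\Big)\,.
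\label{split}
\end{equation}
Applying $\sharp$ under the trace and using (\ref{conj}) shows that $I_0$ is even in $\theta$, as in \cite{AC}. The leading term of $\hat T$ is Lorentz covariant, so it can be computed from (\ref{firstorder}) in a gauge where $\Om$ vanishes at the given point. One finds $\hat T^{(1)}=\frac i2\ths\{R_{\rho\mu},D_\sigma e_\nu\}dx^\mu dx^\nu$, and hence
\begin{equation}
K^{(1)}=-L_0^{-1}t^{(1)}\,,\qquad
t^{(1)a}=\tfrac14\,\ths\epsilon^a{}_{bcd}\,R^{bc}_{\rho\mu}\,\Gamma^\kappa_{\sigma\nu}e^d_\kappa\,dx^\mu dx^\nu\,.
\end{equation}
Because $\hat T^{(1)}$ lies along $\gamma_a\gamma_5$, the combination $\hat T^{(1)}e-e\hat T^{(1)}$ is proportional to $\gamma_5$, and it drops out of (\ref{split}). Therefore
\begin{equation}
I^{(1)}=0\,,\qquad I^{(2)}=I_0^{(2)}+\int\epsilon_{abcd}\,K^{(1)a}{}_f\,K^{(1)fb}e^ce^d\,.
\end{equation}
So the first order correction left implicit in \cite{CZ} is a total derivative. Two maps that agree at first order give values of $I^{(2)}_0$ that differ by a first variation of the commutative action. Hence $I_0^{(2)}$ equals the result of \cite{ACD}, evaluated on the Levi-Civita connection, up to terms proportional to the Einstein equations. The term quadratic in $K^{(1)}$ is the leading effect of the constraint.

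\vspace{0.8cm}
As an application we set $\beta=0$ and expand around flat space, $e=e_\circ+h$ with $e_\circ=\gamma_\mu dx^\mu$, keeping all orders in $\theta$. Let $\Om_L$ be the linearized spin connection. We first prove that
\begin{equation}
\tilde\Om=\Om_L+O(h^2)\,,\qquad V=e_\circ+h+O(h^2)\,.
\label{linear}
\end{equation}
For a plane wave of momentum $p$, to first order in $\Om$,
\begin{equation}
W=1-\xi^\mu\Om_\mu(X)\,\frac{\sin(p\cdot\xi/2)}{p\cdot\xi/2}\,.
\end{equation}
We have $\theta^{\mu\nu}\p^x_\mu\p^y_\nu=\theta^{\mu\nu}\p^\xi_\mu\p^X_\nu$, so the $\star$-product evaluates $W$ at $\xi^\mu=-\frac12\theta^{\mu\nu}p_\nu$, where $p\cdot\xi=0$. With $\p^y=\frac12\p^X-\p^\xi$ this gives, exactly in $\theta$,
\begin{equation}
v\star u=1+f+O(\Om^2)\,,\qquad v\star du=\Om+\tfrac12df+O(\Om^2)\,.
\end{equation}
In a chain (\ref{chain}) with constant insertions only one link at a time differs from $1$ at this order, and it contributes $f$. Thus for a polynomial $q$ we have $v\star q(P)\star u=q(1)+(q(1)+q'(1))f$. The polynomials $q$ and $s$ obtained by truncating $Q$ and $S$ in (\ref{QS}) satisfy
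\begin{equation}
q(1)=s(1)=1\,,\qquad q'(1)=0\,,\qquad s'(1)=-\tfrac12\,.
\end{equation}
Hence $N=1+f$. In $\hat e$ the links on either side of $e_\circ$ give $1+\frac12f$, which is cancelled by $N^{-1/2}$. For the connection we write
\begin{equation}
\hat\Om=N^{-1/2}\star v\star Q\star d(Q\star u)\star N^{-1/2}+N^{1/2}\star dN^{-1/2}\,.
\end{equation}
In the first term the links to the left of $d$ do not contribute, those to its right give $q'(1)df=0$, and the link across it gives $\Om+\frac12df$. The second term is $-\frac12df$. So $\hat\Om$ and $\hat e$ have no linear corrections. It follows that $\hat T=O(h^2)$ and $K=O(h^2)$, which proves (\ref{linear}).

Now we put $V=e_\circ+H$ in (\ref{action}). The linear term is a total derivative, and the quadratic and cubic terms are
\begin{align}
J_2(\tilde\Om,H)&=\int\tr i\gamma_5\big(d\tilde\Om\,(e_\circ H+He_\circ)+\tilde\Om\tilde\Om\,e_\circ e_\circ\big)\,,\nonumber\\
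J_3(\tilde\Om,H)&=\int\tr i\gamma_5\big(d\tilde\Om\star H\star H+\tilde\Om\star\tilde\Om\star(e_\circ H+He_\circ)\big)\,.
\end{align}
By (\ref{linear}) the part of $I$ quadratic in $h$ is $J_2(\Om_L,h)$, which does not contain $\theta$. Therefore \emph{the tree level graviton propagator is that of Einstein gravity to all orders in $\theta$.}

The part cubic in $h$ is $J_3(\Om_L,h)$ plus the variation of $J_2$ due to the $O(h^2)$ terms in (\ref{linear}). The term in $\tilde\Om$ multiplies the linearized torsion, which is zero. The term in $H$ multiplies $d\Om_Le_\circ+e_\circ d\Om_L$, the linearized Einstein tensor, which vanishes on shell. For three plane waves with $p_1+p_2+p_3=0$, every term of $J_3$ carries one of the phases $\exp(\pm\frac i2p_1\theta p_2)$, where $p_1\theta p_2=p_{1\mu}\theta^{\mu\nu}p_{2\nu}$. The conjugation $\sharp$ shows that $J_3(\Om_L,h)$ is even in $\theta$. Only the cosine survives, and its coefficient is the vertex at $\theta=0$.

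We take $g_{\mu\nu}=\eta_{\mu\nu}+\sum_i\varepsilon_{i\mu}\varepsilon_{i\nu}e^{ip_ix}$, with complex momenta and $p_i^2=p_i\cdot\varepsilon_i=\varepsilon_i^2=0$. The on-shell vertex of $2\sqrt{-g}R$ is the square of the Yang-Mills one (see e.g.\ \cite{DeW}), so that
\begin{equation}
{\cal M}_3=\cos\big(\tfrac12p_1\theta p_2\big)\,Y^2\,,\qquad
Y=(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot p_1)+\mbox{cyclic}\,.
\label{M3}
\end{equation}
The derivation used only (\ref{linear}). Hence (\ref{M3}) holds for every Seiberg-Witten map with this property, with or without the torsion constraint. This includes the map of \cite{SW,ACD}, whose differential equations have no terms linear in $h$. Three-graviton vertices were computed at order $\theta^2$ in \cite{AMV,BDNR} for twisted and braided gravity, which do not involve a Seiberg-Witten map. The appearance of the Einstein tensor structure at that order was noticed in \cite{AMV}.

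The leading correction in (\ref{M3}) has a simple form in terms of the self-dual and anti-self-dual parts $C^\pm$ of the Weyl tensor. On shell and to cubic order in $h$,
\begin{equation}
I^{(2)}=-\frac1{32}\int d^4x\;\theta^{\mu\nu}\ths\,C^-_{\mu\nu\rho\sigma}\,C^+_{\kappa\lambda\tau\upsilon}C^{+\,\kappa\lambda\tau\upsilon}+\mbox{c.c.}
\label{weyl}
\end{equation}
To see this, note that each wave has $C_{\mu\nu\rho\sigma}=\frac12\phi_{\mu\nu}\phi_{\rho\sigma}e^{ipx}$ with $\phi_{\mu\nu}=p_\mu\varepsilon_\nu-p_\nu\varepsilon_\mu$. The three momenta span a totally null plane. We take it to be anti-self-dual, the other case being conjugate. The polarization of an anti-self-dual wave lies in this plane. If there are two or three such waves, then $Y=0$ and the right hand side of (\ref{weyl}) vanishes. The same is true if there are none, since one can then choose all $\varepsilon_i\cdot\varepsilon_j=0$. If only the third wave is anti-self-dual, we can take $\varepsilon_3=p_1$ by a gauge transformation and a rescaling. Then
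\begin{equation}
Y=(\varepsilon_1\cdot p_2)(\varepsilon_2\cdot p_1)\,,\qquad
\phi_{1\mu\nu}\phi_2^{\mu\nu}=-2Y\,,\qquad \theta^{\mu\nu}\phi_{3\mu\nu}=2\,p_1\theta p_2\,.
\end{equation}
The operator $\theta\theta C^-C^+C^+$ gives $\frac14(\theta\cdot\phi_3)^2(\phi_1\cdot\phi_2)^2=4(p_1\theta p_2)^2Y^2$. Thus (\ref{weyl}) reproduces the term $-\frac18(p_1\theta p_2)^2Y^2$ of (\ref{M3}).

In the last configuration $Y\neq0$, because $\varepsilon_1$ and $\varepsilon_2$ do not lie in the null plane. The bivectors of the totally null planes span all bivectors, so for any $\theta\neq0$ there are momenta with $p_1\theta p_2\neq0$. It follows that \emph{$I^{(2n)}$ is nonzero on shell for every $n$}. The expansion of (\ref{main}) does not terminate, and none of its even orders can be removed by a local redefinition $h\to h+O(h^2)$.

All the above statements concern formal power series in $\theta$, and we have not addressed convergence. The action (\ref{main}) refers to the map (\ref{map}), and other Seiberg-Witten maps can give different actions. We have not determined whether the terms containing $K$ contribute at odd orders beyond the first. As in \cite{CZ}, a fixed $\theta$ singles out a class of coordinates, so (\ref{main}) is not invariant under general diffeomorphisms of the metric alone. The propagator and the amplitude (\ref{M3}) show no sign of this. The natural next step is to compute the quartic vertex from (\ref{main}), and to study its effect on the Ward identities and on one-loop divergences.

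\begin{thebibliography}{99}
\bibitem{MM} S.~W.~MacDowell and F.~Mansouri, Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 739.
\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 9909} (1999) 032, hep-th/9908142.
\bibitem{Cham} A.~H.~Chamseddine, hep-th/0009153; hep-th/0202137.
\bibitem{CZ} M.~A.~Cardella and D.~Zanon, \emph{Noncommutative deformation of four dimensional Einstein gravity}, hep-th/0212071.
\bibitem{first} P.~Mukherjee and A.~Saha, hep-th/0605287; X.~Calmet and A.~Kobakhidze, hep-th/0605275; Y.-G.~Miao, Z.~Xue and S.-J.~Zhang, arXiv:1006.4074.
\bibitem{AC} P.~Aschieri and L.~Castellani, JHEP {\bf 0906} (2009) 086, arXiv:0902.3817; arXiv:1111.4822; for a review see arXiv:2209.03774.
\bibitem{ACD} P.~Aschieri, L.~Castellani and M.~Dimitrijevi\'c, \emph{Noncommutative gravity at second order via Seiberg-Witten map}, arXiv:1207.4346.
\bibitem{DRS} M.~Dimitrijevi\'c, V.~Radovanovi\'c and H.~\v{S}tefan\v{c}i\'c, arXiv:1207.4675; M.~Dimitrijevi\'c and V.~Radovanovi\'c, arXiv:1404.4213.
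\bibitem{abelian} H.~Liu, hep-th/0011125; Y.~Okawa and H.~Ooguri, hep-th/0104036.
\bibitem{UY} K.~\"Ulker and B.~Yap{\i}\c{s}kan, Phys.\ Rev.\ D {\bf 77} (2008) 065006, arXiv:0712.0506.
\bibitem{Dob} M.~Dobrski, arXiv:0904.4409.
\bibitem{KS} V.~Kupriyanov and A.~Sharapov, arXiv:2302.07175.
\bibitem{JSW} B.~Jur\v{c}o, P.~Schupp and J.~Wess, Nucl.\ Phys.\ B {\bf 604} (2001) 148, hep-th/0102129.
\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, Amer.\ J.\ Math.\ {\bf 83} (1961) 563.
\bibitem{Fed} B.~Fedosov, \emph{Deformation Quantization and Index Theory}, Akademie Verlag, Berlin (1996), eq.~(6.1.4).
\bibitem{BW} H.~Bursztyn and S.~Waldmann, \emph{Deformation quantization of Hermitian vector bundles}, math/0009170.
\bibitem{AK} T.~Asakawa and I.~Kishimoto, hep-th/9909139.
\bibitem{DeW} B.~S.~DeWitt, Phys.\ Rev.\ {\bf 162} (1967) 1239; Z.~Bern, Living Rev.\ Rel.\ {\bf 5} (2002) 5.
\bibitem{AMV} L.~\'Alvarez-Gaum\'e, F.~Meyer and M.~A.~V\'azquez-Mozo, hep-th/0605113.
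\bibitem{BDNR} M.~Be\v{z}ani\'c, M.~Dimitrijevi\'c \'Ciri\'c, B.~Nikoli\'c and V.~Radovanovi\'c, arXiv:2508.02205.
\end{thebibliography}

\end{document}
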